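\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\dH}{\,\mathrm{d}\mathcal H^{N-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diver}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\title[Unconditional rigidity and the range of the signed mass]
{Unconditional Rigidity and the Range of the Signed Mass for Critical Finsler--Liouville Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

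\begin{abstract}
We consider entire solutions of $-Q_Nu=Ve^{Nu}$ with finite absolute mass whose positive part grows sublinearly on average. For every continuous $V$, we prove that the Pohozaev boundary term converges outside a set of radii of finite logarithmic measure, and we bound the signed mass from below by the growth of the spherical means of $|V|$. This removes the boundary hypothesis and the upper growth assumptions from the rigidity results of Liu, Tang, and Wang, and replaces their cone condition by an averaged one. We also prove a converse. If $V$ changes sign, is nonincreasing along rays, and is positive only on a bounded set, we determine exactly when a solution exists and which signed masses occur. The lower bound is attained whenever a solution exists.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

By a theorem of Chen and Li~\cite{ChenLi}, the solutions of $-\Delta w=e^w$ in $\R^2$ with $e^w\in L^1$ form a single family under translations and dilations. Esposito~\cite{Esposito} proved the corresponding statement for the $N$-Laplacian in $\RN$. Ciraolo and Li~\cite{CiraoloLi} extended it to the Finsler $N$-Laplacian
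\[
 Q_Nw=\diver\big(F(\nabla w)^{N-1}F_\xi(\nabla w)\big),
\]
for which neither a Green representation nor a Kelvin transform is available in general.

This paper concerns the equation
\begin{equation}\label{maineq}
 -Q_Nu=V(x)e^{Nu}\quad\text{in }\RN,\quad N\ge2,
\end{equation}
with a continuous prescribed function $V$ of arbitrary sign. The anisotropy is as in~\cite{LTW}:
\begin{equation*}\tag{$*$}\label{ass:F}
 F\text{ is a norm},\quad F\in C^2(\RN\setminus\{0\}),\quad
 D^2(F^2)\ge\lambda_FI\ \text{ on }\RN\setminus\{0\}\text{ for some }\lambda_F>0.
\end{equation*}
Let $F^0$ be the dual norm. We put
\[
 W_r=\{F^0<r\},\quad \kappa_N=|W_1|,\quad \om=N\kappa_N,\quad N'=\frac N{N-1},\quad
 \Phi=\frac{F^N}N,\quad a=D\Phi .
\]
Euclidean balls are written $B_r$, and $W_r(x_0)=x_0+W_r$. The mean of a function $g$ on a Wulff sphere is
\[
 \av g_r=\int_{\pa W_1}g(r\theta)\,\d\sigma(\theta),\qquad
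 \d\sigma=\om^{-1}(\theta\cdot\nu)\dH,
\]
where $\nu$ is the outer unit normal. Thus $\sigma$ is a probability measure comparable to surface measure.

Most results for nonconstant $V$ concern the Euclidean plane, where $V$ is the Gaussian curvature of $e^{2u}|\d x|^2$. Struwe~\cite{Struwe} excluded bounded-above solutions of finite total curvature when $V-1$ is a negative definite quadratic form. M.~Li~\cite{Li} did so when $x\cdot\nabla V\le0$ and $|V|$ has matching upper and conical lower bounds of degree at least two. Solutions of prescribed positive total curvature were constructed by McOwen~\cite{McOwen} and Cheng and Lin~\cite{ChengLin}; see also~\cite{HulinTroyanov}. Following the work of Hyder and Martinazzi~\cite{HM} on $Q$-curvature, Bernardini~\cite{Bernardini} showed that the total curvatures occurring for $V=1-|x|^p$ are exactly those in $[(2+p)\pi,4\pi)$.

For general $N$ and $F$, the closest work is that of Liu, Tang, and Wang~\cite{LTW}. They treat bounded-above solutions of finite absolute mass under the cone condition
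\begin{equation}\label{eq:cone}
 |V(x)|\ge c|x|^\gamma\quad\text{for all large $x$ in some open cone},
\end{equation}
where $\gamma>-N$. They prove that the signed mass is at least $\om(1+\gamma/N)^{N-1}$. If $x\cdot\nabla V\le0$ and $\gamma\ge N'$, they exclude those solutions that satisfy a \emph{Pohozaev condition at infinity}. They verify this condition for all solutions when
\begin{equation}\label{eq:upper}
 \ln(e+|V(x)|)\le C[\ln(e+|x|)]^{\vartheta}
\end{equation}
holds with $\vartheta=N'$. Their examples of sharpness are obtained by choosing $u$ first and reading off $V$. Three questions remain.
\begin{itemize}
\item[(Q1)] Which feature of $V$ determines the lower bound for the signed mass?
\item[(Q2)] Does the Pohozaev condition at infinity, and hence rigidity, require an upper bound on $|V|$?
\item[(Q3)] For a given $V$, do all the masses allowed by these obstructions occur?
\end{itemize}

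We work with weak solutions of \eqref{maineq} such that
\begin{equation}\label{eq:class}
 u\in C^1(\RN),\quad \int_{\RN}|V|e^{Nu}\,\d x<\infty,\quad
 \liminf_{R\to\infty}\frac1R\fint_{B_R}u_+\,\d x=0 .
\end{equation}
The last condition is weaker than the assumption $\sup u<\infty$ of~\cite{LTW}, and it cannot be relaxed to linear growth (Remark~\ref{rem:linear}). The signed mass $M$, the slope $\gamma_0\in\R$, and the logarithmic profile $U$ are defined by
\[
 M=\int_{\RN}Ve^{Nu}\,\d x=\om|\gamma_0|^{N-2}\gamma_0,\qquad U=-\gamma_0\ln F^0 .
\]

\begin{defn}
A measurable set $E\subset[1,\infty)$ is \emph{negligible} if $\int_E\d r/r<\infty$. The \emph{growth exponent} of $V$ is
\[
 \gamma_V=\inf\big\{\gamma\in\R:\ \{r\ge1:\av{|V|}_r>r^\gamma\}\text{ is negligible}\big\}\in[-\infty,\infty].
\]
We say that $V$ has \emph{regular means} if, for some $C,r_0>0$,
\begin{equation}\label{eq:regular}
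 \av{|V|}_r\le C\av{|V|}_s\quad\text{whenever }r_0\le r\le s\le er .
\end{equation}
\end{defn}

A negligible set contains no interval $[r,er]$ with $r$ large. Hence \eqref{eq:regular} implies
\begin{equation}\label{eq:limsup}
 \gamma_V=\limsup_{r\to\infty}\frac{\ln\av{|V|}_r}{\ln r}.
\end{equation}
Our first theorem concerns (Q1). It does not assume \eqref{eq:regular}.

\begin{thm}\label{thm:threshold}
Let $V\in C(\RN)$. Every solution in \eqref{eq:class} satisfies
\begin{equation}\label{eq:threshold}
 \gamma_0\ge1+\frac{\gamma_V}N .
\end{equation}
In particular, $M>0$ if $\gamma_V>-N$, and there is no such solution if $\gamma_V=\infty$.
\end{thm}

\begin{rem}
Condition \eqref{eq:cone} gives $\gamma_V\ge\gamma$, so Theorem~\ref{thm:threshold} contains \cite[Theorem~1.2]{LTW}. The set where $|V|$ is large may now have an arbitrarily small angular measure, and it need only meet a non-negligible set of spheres. For the linear conformal operators, Huang, Ye, and Zhou~\cite{HYZ} proved a related bound for polynomially bounded $V$ of one sign at infinity. Their bound is stated in terms of weighted integrability of $V$. In the plane it agrees with \eqref{eq:threshold} under \eqref{eq:regular}.
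\end{rem}

The answer to (Q2) is no. Let $\mathcal P_u=(x\cdot\nabla u)a(\nabla u)-x\Phi(\nabla u)$.

\begin{thm}\label{thm:boundary}
Let $V\in C(\RN)$ and let $u$ be a solution in \eqref{eq:class}. For every $1\le q<N$,
\begin{equation}\label{eq:dilations}
 R\,(\nabla u)(R\,\cdot)\to\nabla U\quad\text{in }L^q_{loc}(\RN\setminus\{0\})\quad\text{as }R\to\infty .
\end{equation}
Moreover, there is a negligible set $E$ such that, as $r\to\infty$ with $r\notin E$,
\begin{gather}
 r^N\big\langle |V|e^{Nu}+|\nabla u-\nabla U|^N\big\rangle_r\to0,\label{eq:sphere}\\
 \max_{\pa W_r}|u-U|=o(\ln r),\label{eq:log}\\
 \int_{\pa W_r}\mathcal P_u\cdot\nu\dH\to(N-1)\kappa_N|\gamma_0|^N.\label{eq:PB}
\end{gather}
\end{thm}

\begin{rem}
By \eqref{eq:sphere} and \eqref{eq:PB}, the Pohozaev condition at infinity \cite[Definition~1.6]{LTW} always holds. In~\cite{LTW} it is deduced from \eqref{eq:dilations} with $q=N$ along a sequence, and that convergence does need \eqref{eq:upper}. Proposition~\ref{prop:annular} shows that $\vartheta=N'$ is the optimal exponent for it when $N\ge3$ and $V$ is continuous. These dimensions were left open in \cite[Remark~1.9]{LTW}. Estimates like \eqref{eq:log} go back to Hayman~\cite{Hayman} for subharmonic functions in the plane; Ma and Qing~\cite{MaQing} treat $N$-superharmonic functions. Here the right-hand side may change sign.
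\end{rem}

We call $V$ \emph{nonincreasing along rays} if $r\mapsto V(r\theta)$ is nonincreasing on $[0,\infty)$ for each $\theta$. For $V\in C^1$ this means $x\cdot\nabla V\le0$.

\begin{thm}\label{thm:rigidity}
Let $V\in C(\RN)$ be nonconstant and nonincreasing along rays. Every solution in \eqref{eq:class} satisfies $0<\gamma_0<N'$. Consequently, if
\[
 \gamma_V\ge\frac N{N-1},
\]
then \eqref{maineq} has no solution in \eqref{eq:class}.
\end{thm}

For polynomials the growth condition on $u$ is automatic.

\begin{cor}\label{cor:polynomial}
If $P$ is a nonconstant polynomial with $x\cdot\nabla P\le0$, then $-Q_Nu=Pe^{Nu}$ has no solution $u\in C^1(\RN)$ with $Pe^{Nu}\in L^1(\RN)$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:rigidity} contains \cite[Theorem~1.7, Corollaries~1.8 and~1.10]{LTW} and \cite[Theorem~1.3]{Li}. It applies, for instance, to $V=2-e^{x_1^2}$, which violates \eqref{eq:upper} for every $\vartheta$. Corollary~\ref{cor:polynomial} removes the assumption $\sup u<\infty$ from \cite[Corollary~1.11]{LTW} and \cite[Theorem~1.2]{Li}.
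\end{rem}

We turn to (Q3). The next result needs no monotonicity, symmetry, or pointwise growth bound.

\begin{thm}\label{thm:existence}
Let $V\in C(\RN)$ have regular means, and let $\{V>0\}$ be nonempty and bounded. If
\[
 0<\beta<N'\quad\text{and}\quad\beta\ge1+\frac{\gamma_V}N,
\]
then \eqref{maineq} has a bounded-above solution in \eqref{eq:class} with $\gamma_0=\beta$.
\end{thm}

Together, these theorems characterize solvability.

\begin{cor}\label{cor:range}
Let $V\in C(\RN)$ change sign and be nonincreasing along rays, and let $\{V>0\}$ be bounded. Then
\begin{equation}\label{eq:gamma-monotone}
 \gamma_V=\limsup_{R\to\infty}\frac1{\ln R}\ln\fint_{B_R}V_-\,\d x\ \in[0,\infty].
\end{equation}
A solution in \eqref{eq:class} exists if and only if $\gamma_V<N/(N-1)$. In that case the set of signed masses is exactly
\[
 \Big[\,N\kappa_N\Big(1+\frac{\gamma_V}N\Big)^{N-1},\ N\kappa_N\Big(\frac N{N-1}\Big)^{N-1}\Big).
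\]
If $V<0$ outside a compact set, then every entire $C^1$ solution belongs to \eqref{eq:class}.
\end{cor}

\begin{rem}
For $N=2$, $F=|\cdot|$, and $V=1-|x|^p$, this is Bernardini's interval~\cite{Bernardini}. In the Euclidean plane, existence in the interior of the interval belongs to the variational theory of \cite{McOwen,ChengLin}, and we claim no novelty there. The new cases of Theorem~\ref{thm:existence} are the nonlinear operators and the endpoint $\beta=1+\gamma_V/N$ for general nonradial $V$. In \cite{HM,Bernardini} the endpoint is reached through compactness and the Kelvin transform. The boundedness of $\{V>0\}$ cannot be dropped (Remark~\ref{rem:unbounded}), and we do not characterize solvability without it.
\end{rem}

The obstacle in (Q2) is that a small mass can carry a large $N$-energy, so the energy on annuli need not converge. We use spheres instead. Let $z$ be the difference between $u$ and its harmonic replacement on an annulus. Truncation in the manner of Boccardo and Gallou\"et~\cite{BG} bounds the $N$-energy of $\operatorname{arsinh}z$ by the absolute mass of the annulus. Spheres have dimension $N-1<N$, so on most of them this energy controls $\max|z|$, and there $z$ and $\operatorname{arsinh}z$ have comparable gradients. The oscillation estimate on spheres is classical~\cite{Gehring}. It appears in \cite[Lemma~2.12]{LTW} as a capacity bound.

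The obstacle in (Q3) is the endpoint, where $|V|e^{NU}$ need not be integrable at infinity. We replace $U$ by the separatrix of an ordinary differential equation built from the means of $V_-$, and minimize an energy renormalized around it. The same estimate on spheres controls the resulting linear term.

Section~\ref{sec:compactness} establishes \eqref{eq:dilations}. Theorems~\ref{thm:boundary} and~\ref{thm:threshold} are proved in Section~\ref{sec:boundary}, Theorem~\ref{thm:rigidity} in Section~\ref{sec:rigidity}, and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Section~\ref{sec:sharpness} contains the examples.

\section{Level energies and convergence of dilations}\label{sec:compactness}

In this section and the next two, $u$ is a solution in \eqref{eq:class} and $f=Ve^{Nu}$, unless stated otherwise. Constants may depend on $F$ and $N$, and on $u$ when $u$ is fixed.

\subsection{Wulff spheres and local estimates}

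We use the following consequences of \eqref{ass:F}; see \cite[Section~2]{LTW}. The map $a$ is odd and $(N-1)$-homogeneous, $a(\xi)\cdot\xi=F(\xi)^N$, and
\begin{equation}\label{eq:structure}
 (a(\xi)-a(\eta))\cdot(\xi-\eta)\ge c|\xi-\eta|^N,\qquad
 |a(\xi)-a(\eta)|\le C(|\xi|+|\eta|)^{N-2}|\xi-\eta|.
\end{equation}
The dual norm is $C^2$ away from the origin, and
\begin{equation}\label{eq:polar}
 F(\nabla F^0)=1,\qquad a(\nabla F^0)=\frac x{F^0},\qquad
 \int_{\RN}g\,\d x=\om\int_0^\infty\av g_r\,r^{N-1}\,\d r .
\end{equation}
A weak solution of $Q_Nh=0$ will be called \emph{harmonic}. The next lemma collects known regularity results; see \cite{Serrin}, \cite[Chapters~3 and~6]{HKM}, \cite{DiBenedetto,Tolksdorf}, and \cite[Lemma~2.1]{LTW}.

\begin{lem}\label{lem:regularity}
There are $C>0$ and $\alpha\in(0,1)$ such that every harmonic $h$ in $B_{2r}$ satisfies
\[
 \sup_{B_r}h_+\le C\fint_{B_{2r}}h_+\,\d x,\qquad
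 r\sup_{B_r}|\nabla h|+r^{1+\alpha}[\nabla h]_{C^\alpha(B_r)}\le C\fint_{B_{2r}}|h|\,\d x,
\]
and $\sup_{B_r}h\le C\inf_{B_r}h$ if $h\ge0$. A solution $w\in W^{1,N}_{loc}$ of $-Q_Nw=g$ is locally bounded if $g\in L^2_{loc}$, and is of class $C^1$ if $g\in L^\infty_{loc}$.
\end{lem}

Morrey's inequality on the compact connected $(N-1)$-manifold $\pa W_1$ gives, after scaling,
\begin{equation}\label{eq:morrey}
 \Big(\osc_{\pa W_r}\psi\Big)^N\le Cr^N\av{|\nabla\psi|^N}_r .
\end{equation}
This holds whenever $\psi$ is $C^1$ near $\pa W_r$. If $\psi\in W^{1,N}_{loc}(\RN\setminus\{0\})$, it holds for almost every $r$, and therefore
\begin{equation}\label{eq:morrey-int}
 \int_0^\infty\Big(\osc_{\pa W_r}\psi\Big)^N\frac{\d r}r\le C\int_{\RN}|\nabla\psi|^N\,\d x .
\end{equation}

\subsection{The level-energy bound}

We say that $z$ has \emph{level energy at most $\delta$} in $D$ if
\[
 \int_{D\cap\{s<z<t\}}|\nabla z|^N\,\d x\le\delta(t-s)\quad\text{for all }s<t .
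\]
This property is unchanged by dilating $D$ or adding a constant to $z$. It implies
\begin{equation}\label{eq:weighted}
 \int_Dg(z)|\nabla z|^N\,\d x\le\delta\int_\R g(t)\,\d t\quad\text{for every Borel function }g\ge0 .
\end{equation}
The next two lemmas are standard for equations with measure data; compare \cite{BG,DHM}.

\begin{lem}\label{lem:level}
Let $D$ be a bounded connected Lipschitz domain and let $1\le q<N$. If $z\in W^{1,N}(D)$ has level energy at most $\delta$, then $\|\nabla z\|_{L^q(D)}\le C(D,q)\,\delta^{1/(N-1)}$.
\end{lem}

\begin{proof}
By homogeneity we may take $\delta=1$, and we may assume that $0$ is a median of $z$. Each of the functions $(1+z_\pm)^{1/4}-1$ vanishes on at least half of $D$. Its $N$-energy is bounded by \eqref{eq:weighted}, because $3N/4>1$. The Sobolev--Poincar\'e inequality gives $\|z\|_{L^p(D)}\le C(D,p)$ for every finite $p$. By H\"older's inequality and \eqref{eq:weighted},
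\[
 \int_D|\nabla z|^q\le\Big(\int_D\frac{|\nabla z|^N}{(1+|z|)^2}\Big)^{q/N}
 \Big(\int_D(1+|z|)^{2q/(N-q)}\Big)^{1-q/N}\le C.\qedhere
\]
\end{proof}

The \emph{harmonic replacement} of $u$ in a bounded domain $D$ is the minimizer of $\int_D\Phi(\nabla h)$ over $h\in u+W^{1,N}_0(D)$.

\begin{lem}\label{lem:replacement}
If $h$ is the harmonic replacement of $u$ in $D$, then $z=u-h$ has level energy at most $C\int_D|f|$ in $D$, where $C=C(F,N)$.
\end{lem}

\begin{proof}
Let $\tau(y)=\int_0^y\mathbf 1_{(s,t)}$. Then $\tau(z)\in W^{1,N}_0(D)$ and $|\tau|\le t-s$. Testing the equations for $u$ and $h$ with $\tau(z)$ and using \eqref{eq:structure}, we get
\[
 c\int_{D\cap\{s<z<t\}}|\nabla z|^N\le\int_Df\,\tau(z)\le(t-s)\int_D|f|.\qedhere
\]
\end{proof}

The growth condition in \eqref{eq:class} is used only in the following proposition.

\begin{prop}\label{prop:level}
The solution $u$ has level energy at most $C\|f\|_{L^1}$ in $\RN$. Hence, for $1\le q<N$,
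\begin{equation}\label{eq:scale-bound}
 \fint_{B_R}|\nabla u|^q\,\d x\le C_qR^{-q}\quad\text{for all }R>0 .
\end{equation}
\end{prop}

\begin{proof}
Let $R\to\infty$ along a sequence on which $\fint_{B_R}u_+=o(R)$. Let $h_R$ be the harmonic replacement of $u$ in $B_R$, and put $z_R=u-h_R$. Apply Lemmas~\ref{lem:replacement} and~\ref{lem:level} with $q=2N/3$ after rescaling to $B_1$. Sobolev's inequality then gives
\begin{equation}\label{eq:zR}
 \fint_{B_R}|z_R|^{2N}\,\d x\le C .
\end{equation}
Thus $\fint_{B_R}(h_R)_+=o(R)$, and $S_R:=\sup_{B_{R/2}}(h_R)_+=o(R)$ by Lemma~\ref{lem:regularity}.

By \eqref{eq:zR}, there is a point of $B_1$ where $|z_R|\le CR^{1/2}$. At this point $h_R\ge-CR^{1/2}$. Harnack's inequality for $S_R-h_R$ gives $0\le S_R-h_R\le o(R)$ in $B_{R/4}$. The gradient estimate now yields $\sup_{B_{R/8}}|\nabla h_R|\to0$.

Consequently $z_R+h_R(0)\to u$ in $C^1_{loc}(\RN)$. These functions have level energy at most $C\|f\|_{L^1}$ in $B_R$, and Fatou's lemma transfers the bound to $u$. Finally, \eqref{eq:scale-bound} is Lemma~\ref{lem:level} for $u(R\,\cdot)$ on $B_1$.
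\end{proof}

\subsection{The logarithmic limit}

Set $u_R(y)=u(Ry)-\fint_{B_R}u$. Then $-Q_Nu_R=f_R$, where $f_R(y)=R^Nf(Ry)$.

\begin{prop}\label{prop:blowdown}
Let $D=W_\rho\setminus\overline{W_{\rho'}}$ with $0<\rho'<\rho$, and let $h_R$ be the harmonic replacement of $u_R$ in $D$. As $R\to\infty$, we have $\nabla u_R\to\nabla U$ in $L^q(D)$ for every $q<N$, and $\nabla h_R\to\nabla U$ locally uniformly in $D$.
\end{prop}

\begin{proof}
\textbf{Step 1:} compactness. Fix $q\in[N-1,N)$. By \eqref{eq:scale-bound} and Poincar\'e's inequality, $u_R$ is bounded in $W^{1,q}$ on every ball. Since $\|f_R\|_{L^1(D)}\to0$, Lemmas~\ref{lem:replacement} and~\ref{lem:level} give $u_R-h_R\to0$ in $W_0^{1,q}(D)$. Thus $h_R$ is bounded in $L^1(D)$, and by Lemma~\ref{lem:regularity} it is precompact in $C^1_{loc}(D)$.

Exhaust $\RN\setminus\{0\}$ by such annuli. Every sequence $R\to\infty$ then has a subsequence along which $u_R$ converges in $W^{1,q}_{loc}(\RN\setminus\{0\})$ to a harmonic function $u_\infty\in C^1(\RN\setminus\{0\})$. Both assertions follow if we show that $\nabla u_\infty=\nabla U$.

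\textbf{Step 2:} gradient bound and flux. The limit inherits \eqref{eq:scale-bound}. Lemma~\ref{lem:regularity} and Poincar\'e's inequality on the ball with center $y$ and radius $|y|/2$ give $|\nabla u_\infty(y)|\le C/|y|$.

Let $\eta=\chi(F^0)$, where $\chi\in C_c^1([0,\infty))$ equals one near zero. Since $q\ge N-1$, we have $a(\nabla u_R)\to a(\nabla u_\infty)$ in $L^1_{loc}(\RN\setminus\{0\})$. Therefore
\[
 \int a(\nabla u_\infty)\cdot\nabla\eta=\lim\int f_R\,\eta=M=\int a(\nabla U)\cdot\nabla\eta,
\]
where the last equality follows from \eqref{eq:polar}. The field $Y=a(\nabla u_\infty)-a(\nabla U)$ is continuous and divergence free in $\RN\setminus\{0\}$. By the last display, its flux through every $\pa W_r$ is zero.

\textbf{Step 3:} identification. Put $\zeta=u_\infty-U$. We have $|Y|\le C|y|^{1-N}$, and the zero flux allows us to subtract a constant from $\zeta$ on each sphere. Hence, for $0<s<r$,
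\begin{equation}\label{eq:ends}
 c\int_{W_r\setminus W_s}|\nabla\zeta|^N\le\int_{\pa W_r}\zeta\,Y\cdot\nu\dH-\int_{\pa W_s}\zeta\,Y\cdot\nu\dH
 \le C\osc_{\pa W_r}\zeta+C\osc_{\pa W_s}\zeta .
\end{equation}
The right-hand side is bounded because $|\nabla\zeta|\le C/|y|$. Thus $\nabla\zeta\in L^N(\RN)$. By \eqref{eq:morrey-int}, the oscillations in \eqref{eq:ends} tend to zero along suitable sequences $s\to0$ and $r\to\infty$. It follows that $\nabla\zeta=0$.
\end{proof}

Step 3 could also be deduced from \cite[Proposition~6.8]{CiraoloLi}, which is the route taken in~\cite{LTW}.

\section{Boundary limits and the lower bound for the mass}\label{sec:boundary}

We now pass from $L^q$ convergence on annuli to $L^N$ convergence on most spheres.

\subsection{Proof of Theorem~\ref{thm:boundary}}

\begin{proof}
The convergence \eqref{eq:dilations} is contained in Proposition~\ref{prop:blowdown}.

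\textbf{Step 1:} the exceptional set. For each integer $k\ge0$, let
\[
 D_k=\{e^{k-1}<F^0<e^{k+2}\},\qquad\delta_k=\int_{D_k}|f|\,\d x .
\]
Then $\sum_k\delta_k\le3\|f\|_{L^1}$. Let $h_k$ be the harmonic replacement of $u$ in $D_k$, and set
\[
 z_k=u-h_k,\qquad\psi_k=\operatorname{arsinh}z_k\in C^1(D_k)\cap W^{1,N}_0(D_k).
\]
We have $|\nabla\psi_k|^N=(1+z_k^2)^{-N/2}|\nabla z_k|^N$, and $(1+t^2)^{-N/2}$ is integrable on $\R$. Lemma~\ref{lem:replacement}, inequality \eqref{eq:weighted}, and Poincar\'e's inequality on $D_k=e^kD_0$ give
\begin{equation}\label{eq:psi}
 \int_{D_k}\big(|\nabla\psi_k|^N+e^{-kN}|\psi_k|^N\big)\,\d x\le C\delta_k .
\end{equation}
For $e^k\le r<e^{k+1}$, define
\[
 G(r)=r^N\big\langle|f|+|\nabla\psi_k|^N\big\rangle_r+\av{|\psi_k|^N}_r .
\]
Summing \eqref{eq:psi} over $k$, we find $\int_1^\infty G(r)\,\d r/r<\infty$. Choose $r_j\ge1$ with $\int_{r_j}^\infty G\,\d r/r\le4^{-j}$, and let
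\[
 E=\bigcup_{j\ge1}\{r\ge r_j:G(r)>2^{-j}\}.
\]
Chebyshev's inequality shows that $E$ is negligible. By construction, $G(r)\to0$ as $r\to\infty$ outside $E$.

\textbf{Step 2:} the gradient on spheres. Let $r\notin E$ be large, with $e^k\le r<e^{k+1}$. By \eqref{eq:morrey},
\[
 \max_{\pa W_r}|\psi_k|\le\av{|\psi_k|}_r+\osc_{\pa W_r}\psi_k\le CG(r)^{1/N}.
\]
Hence $|z_k|\le1$ on $\pa W_r$, and
\[
 r^N\av{|\nabla z_k|^N}_r\le2^{N/2}G(r)\to0 .
\]
Proposition~\ref{prop:blowdown}, with $D=D_0$ and $R=e^k$, gives $r\max_{\pa W_r}|\nabla h_k-\nabla U|\to0$. Since $u=h_k+z_k$ and $r^N\av{|f|}_r\le G(r)$, this proves \eqref{eq:sphere}.

\textbf{Step 3:} the logarithmic growth. The derivative of $r\mapsto\av{u-U}_r$ is $r^{-1}\av{x\cdot\nabla(u-U)}_r$. The total variation of this function on $[R,eR]$ is therefore at most $C\int_{W_e\setminus W_1}|\nabla u_R-\nabla U|$, which tends to zero. Summing over consecutive intervals gives $\av{u-U}_r=o(\ln r)$. Outside $E$, the oscillation of $u-U$ on $\pa W_r$ tends to zero by \eqref{eq:morrey} and \eqref{eq:sphere}. This proves \eqref{eq:log}.

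\textbf{Step 4:} the Pohozaev term. By \eqref{eq:polar}, $\mathcal P_U=\frac{N-1}N|\gamma_0|^Nx/(F^0)^N$. Its flux through $\pa W_r$ is $(N-1)\kappa_N|\gamma_0|^N$. Write $\xi=\nabla u-\nabla U$. On $\pa W_r$, \eqref{eq:structure} gives $|\mathcal P_u-\mathcal P_U|\le Cr(r^{-1}+|\xi|)^{N-1}|\xi|$. Therefore
\[
 \int_{\pa W_r}|\mathcal P_u-\mathcal P_U|\dH\le Cr\av{|\xi|}_r+Cr^N\av{|\xi|^N}_r .
\]
Both terms tend to zero outside $E$, by \eqref{eq:sphere} and H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}
Fix $\varepsilon>0$. For all large $r\notin E$, \eqref{eq:log} gives $e^{Nu}\ge r^{-N\gamma_0-\varepsilon}$ on the whole of $\pa W_r$. By \eqref{eq:sphere},
\[
 r^{N-N\gamma_0-\varepsilon}\av{|V|}_r\le r^N\av{|V|e^{Nu}}_r\le1
\]
for all large $r\notin E$. Hence $\gamma_V\le N(\gamma_0-1)+\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

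\section{The Pohozaev identity and unconditional rigidity}\label{sec:rigidity}

We write the Pohozaev identity with a Stieltjes integral along rays, so that a monotone $V$ need not be differentiable.

\subsection{The global identity}

Suppose that $V$ is either of class $C^1$, or continuous and nonincreasing along rays. Put
\[
 I(r)=\om\int_{\pa W_1}\int_0^rs^Ne^{Nu(s\theta)}\,\d_sV(s\theta)\,\d\sigma(\theta).
\]
In the first case, $I(r)=\int_{W_r}(x\cdot\nabla V)e^{Nu}\,\d x$.

\begin{prop}\label{prop:pohozaev}
Let $E$ be the set in Theorem~\ref{thm:boundary}. Then
\begin{equation}\label{eq:pohozaev}
 \lim_{r\to\infty,\ r\notin E}I(r)=M\big((N-1)\gamma_0-N\big).
\end{equation}
If $V\in C^1(\RN)$, then also $\int_{W_r}e^{Nu}\nabla V\,\d x\to0$ as $r\to\infty$ outside $E$.
\end{prop}

\begin{proof}
We start from the inner variation used in \cite[Lemma~4.1]{LTW}. By convexity, $u$ minimizes $\int(\Phi(\nabla w)-fw)$ under compactly supported perturbations, with $f$ held fixed. Take $w=u\circ(\mathrm{id}+tX)^{-1}$ with $X\in C_c^1(\RN;\RN)$, change variables in the first term, and differentiate at $t=0$. This requires only $u\in C^1$ and $f\in C^0$, and gives
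\begin{equation}\label{eq:inner}
 \int\big[a(\nabla u)\cdot(DX)^T\nabla u-\Phi(\nabla u)\diver X\big]\,\d x=\int f\,X\cdot\nabla u\,\d x .
\end{equation}
Choose $X=\chi(F^0)x$ and let $\chi$ tend to $\mathbf 1_{[0,r]}$. Since $a(\xi)\cdot\xi=N\Phi(\xi)$, we obtain
\[
 \int_{\pa W_r}\mathcal P_u\cdot\nu\dH=-\int_{W_r}f\,x\cdot\nabla u\,\d x .
\]
Polar coordinates and integration by parts on each ray give
\[
 \int_{W_r}f\,(1+x\cdot\nabla u)\,\d x
 =\kappa_N\int_{\pa W_1}\int_0^rV(s\theta)\,\pa_s\big(s^Ne^{Nu(s\theta)}\big)\,\d s\,\d\sigma
 =\kappa_Nr^N\av f_r-\frac{I(r)}N .
\]
Therefore
\[
 \frac{I(r)}N=\int_{\pa W_r}\mathcal P_u\cdot\nu\dH+\kappa_Nr^N\av f_r-\int_{W_r}f\,\d x .
\]
By Theorem~\ref{thm:boundary}, the right-hand side tends to $(N-1)\kappa_N|\gamma_0|^N-M$ outside $E$. Since $N\kappa_N|\gamma_0|^N=M\gamma_0$, this is \eqref{eq:pohozaev}.

If $V\in C^1$, take $X=\chi(F^0)e_i$ in \eqref{eq:inner}, where $e_i$ is a coordinate vector. Using $Nf\,\pa_iu=\pa_if-e^{Nu}\pa_iV$, we get
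\[
 \Big|\int_{W_r}e^{Nu}\pa_iV\,\d x\Big|\le Cr^{N-1}\av{|f|+|\nabla u|^N}_r .
\]
By \eqref{eq:sphere}, this is $O(1/r)$ outside $E$.
\end{proof}

In particular, the identities of \cite[Propositions~4.2 and~4.5]{LTW} need no growth or boundary hypothesis. For the linear conformal operators, such identities are usually obtained by symmetrizing the logarithmic kernel~\cite{Xu,Li}.

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proof}
The function $I$ is nonincreasing. Since $V$ is continuous and nonconstant, there is $r_0>0$ such that $V(r_0\theta)<V(0)$ on a nonempty open set of directions. Hence $I(r_0)<0$, and \eqref{eq:pohozaev} gives $M((N-1)\gamma_0-N)<0$. The numbers $M$ and $\gamma_0$ have the same sign, so $0<\gamma_0<N'$. Theorem~\ref{thm:threshold} now gives $\gamma_V\le N(\gamma_0-1)<N/(N-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polynomial}]
Let $d=\deg P$. A nonconstant affine function increases along some ray, so $d\ge2$. Since $r^{-d}\av{|P|}_r$ has a positive limit, $\gamma_P=d\ge N'$. By Theorem~\ref{thm:rigidity}, it suffices to check the last condition in \eqref{eq:class} for any solution with $Pe^{Nu}\in L^1$.

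Wherever $P\ne0$, we have $Nu=\ln(|P|e^{Nu})-\ln|P|$, and so
\[
 Nu_+\le|P|e^{Nu}+(\ln|P|)_- .
\]
In suitable orthonormal coordinates, $P(x_1,x')=c\prod_{i=1}^d(x_1-\lambda_i(x'))$ with a constant $c\ne0$ and complex roots $\lambda_i(x')$. Hence
\[
 (\ln|P|)_-\le\big|\ln|c|\big|+\sum_{i=1}^d\big(\ln|x_1-\operatorname{Re}\lambda_i(x')|\big)_- .
\]
For each $x'$, the sum has integral $2d$ with respect to $x_1$. Thus $\fint_{B_R}u_+\le C$ for $R\ge1$.
\end{proof}

\section{Solutions with prescribed signed mass}\label{sec:existence}

Let $V$ and $\beta$ be as in Theorem~\ref{thm:existence}. We use the variable $t=\ln F^0(x)$ and set
\[
 \varrho(t)=e^{Nt}\av{V_-}_{e^t},\qquad M=\om\beta^{N-1},\qquad M_*=\om(N')^{N-1}.
\]
Since $V_-=|V|$ outside a compact set, \eqref{eq:regular} and \eqref{eq:limsup} give
\begin{equation}\label{eq:rho}
 \limsup_{t\to\infty}\frac{\ln\varrho(t)}t=N+\gamma_V,\qquad
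 \varrho(t)\le C\varrho(\tau)\quad\text{for large $t$ and }t\le\tau\le t+1 .
\end{equation}

\subsection{A reference profile and a local Moser--Trudinger inequality}

\begin{lem}\label{lem:ode}
There are $t_0\in\R$ and $H\in C^2([t_0,\infty))$ such that $H'(t)\to\beta$ as $t\to\infty$, the function $m:=-((H')^{N-1})'$ is bounded, and
\begin{equation}\label{eq:m}
 H'\ge\beta,\qquad0\le m\le\varrho e^{-NH},\qquad\int_{t_0}^\infty\varrho e^{-NH}\,\d t<\infty .
\end{equation}
\end{lem}

\begin{proof}
If $\beta>1+\gamma_V/N$, take $H(t)=\beta t$. Suppose that $\beta=1+\gamma_V/N$. Choose $t_0$ so that the second part of \eqref{eq:rho} holds for $t\ge t_0$. For $s>0$, let $H_s$ solve
\[
 ((H')^{N-1})'=-\varrho e^{-NH},\qquad H(t_0)=0,\quad H'(t_0)=s,
\]
on the maximal interval where $H'>0$. The pair $(H,(H')^{N-1})$ solves a locally Lipschitz system, and $H_s'$ is nonincreasing. The solution therefore continues as long as $H_s'$ stays away from zero.

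Let $S$ be the set of $s$ for which $H_s$ is global and $\lim_{t\to\infty}H_s'>\beta$. We claim that $s\in S$ if and only if
\begin{equation}\label{eq:criterion}
 H_s'(T)^{N-1}-b^{N-1}>e^{-NH_s(T)}\int_T^\infty\varrho(t)e^{-Nb(t-T)}\,\d t
\end{equation}
for some $b>\beta$ and some $T$ in the interval of existence. The integral is finite by \eqref{eq:rho}.

Assume \eqref{eq:criterion}. As long as $H_s'>b$ after time $T$, we have $H_s(t)\ge H_s(T)+b(t-T)$. The decrease of $(H_s')^{N-1}$ is then at most the right-hand side of \eqref{eq:criterion}. So $H_s'$ never reaches $b$, and $s\in S$. Conversely, let $s\in S$ and $\beta<b<\lim H_s'$. Then $H_s(T)\ge b(T-t_0)$, so the right-hand side of \eqref{eq:criterion} tends to zero as $T\to\infty$. The left-hand side has a positive limit. This proves the claim.

By the claim and continuous dependence, $S$ is open. Taking $T=t_0$ shows that it contains all large $s$. Thus $s_*=\inf S$ lies in $[\beta,\infty)\setminus S$. Let $H=H_{s_*}$. Continuous dependence gives $H'\ge\beta$, so $H$ is global. Since $s_*\notin S$, we have $H'\to\beta$. The function $m=\varrho e^{-NH}$ has integral $s_*^{N-1}-\beta^{N-1}$. Finally, \eqref{eq:rho} and $H'\le s_*$ give $m(t)\le C\int_t^{t+1}m$, so $m$ is bounded.
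\end{proof}

The anisotropic Moser--Trudinger inequality of Wang and Xia~\cite{WangXia} states that, for a bounded domain $D$,
\[
 \int_D\exp\big(N\om^{1/(N-1)}|w|^{N'}\big)\,\d x\le C|D|
 \quad\text{if }w\in W^{1,N}_0(D)\text{ and }\int_DF(\nabla w)^N\,\d x\le1 .
\]
By Young's inequality, it implies
\begin{equation}\label{eq:MT}
 \ln\int_De^{Nw}\,\d x\le\frac1{M_*}\int_DF(\nabla w)^N\,\d x+C_D,\qquad w\in W^{1,N}_0(D).
\end{equation}
We need the usual localized form of \eqref{eq:MT}.

\begin{lem}\label{lem:MT}
Let $K\subset W_r$ be compact and let $\varepsilon>0$. There is $C$ such that every $z\in W^{1,N}(W_r)$ with $\av z_r=0$ satisfies
\[
 \frac{M_*}N\ln\int_Ke^{Nz}\,\d x\le(1+\varepsilon)\int_{W_r}\Phi(\nabla z)\,\d x+C .
\]
\end{lem}

\begin{proof}
We may assume that $A=\|F(\nabla z)\|_{L^N(W_r)}>0$. Fix $\eta\in C_c^\infty(W_r)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. For $\Lambda>0$, put $w=\eta\,(z-\Lambda A)_+$. We have $(z-\Lambda A)_+\le z^2/(\Lambda A)$, and $\|z\|_{L^{2N}}\le CA$ by the Sobolev--Poincar\'e inequality. Hence $\|F(\nabla w)\|_{L^N}\le(1+C/\Lambda)A$. Since $z\le w+\Lambda A$ on $K$, \eqref{eq:MT} gives
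\[
 \ln\int_Ke^{Nz}\,\d x\le N\Lambda A+M_*^{-1}(1+C/\Lambda)^NA^N+C .
\]
Fix $\Lambda$ large and apply Young's inequality to the linear term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
\textbf{Step 1:} the functional. Take $H$ from Lemma~\ref{lem:ode}. Since $\beta<N'$, we may increase $t_0$ so that
\[
 \operatorname{supp}V_+\subset W:=W_{e^{t_0}},\qquad
 M_0:=\om H'(t_0)^{N-1}=M+\om\int_{t_0}^\infty m\,\d t<M_* .
\]
Let $u_0=-H(\ln F^0)$ outside $W$ and $u_0=-H(t_0)$ in $W$. This function is Lipschitz, and $Ve^{Nu_0}\in L^1(\RN)$ by \eqref{eq:m}. For $z\in W^{1,N}_{loc}(\RN)$, write $\bar z(t)=\av z_{e^t}$ and set
\begin{align*}
 \mathcal E(z)&=\int_{\RN}\big[\Phi(\nabla u_0+\nabla z)-\Phi(\nabla u_0)-a(\nabla u_0)\cdot\nabla z\big]\,\d x,\\
 L(z)&=M_0\,\bar z(t_0)-\om\int_{t_0}^\infty m\bar z\,\d t,\\
 Z_\pm(z)&=\int_{\RN}V_\pm e^{N(u_0+z)}\,\d x,\qquad Z=Z_+-Z_- .
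\end{align*}
Here $Z_+(z)$ is always finite, by \eqref{eq:MT}. The integrand of $\mathcal E$ is nonnegative and convex in $\nabla z$. From \eqref{eq:structure}, and since $\nabla u_0=0$ in $W$,
\begin{equation}\label{eq:E}
 \mathcal E(z)\ge c\int_{\RN}|\nabla z|^N\,\d x,\qquad\mathcal E(z)\ge\int_W\Phi(\nabla z)\,\d x .
\end{equation}
For $\zeta\in C_c^\infty(\RN)$, \eqref{eq:polar} and an integration by parts give
\begin{equation}\label{eq:L}
 \int_{\RN}a(\nabla u_0)\cdot\nabla\zeta\,\d x=-\om\int_{t_0}^\infty(H')^{N-1}\bar\zeta'\,\d t=L(\zeta).
\end{equation}

Call $z$ \emph{admissible} if $\mathcal E(z)<\infty$, $m\bar z\in L^1(t_0,\infty)$, and $Z(z)>0$. A large multiple of a nonnegative bump function supported in $\{V>0\}$ is admissible. We minimize
\[
 J(z)=\mathcal E(z)+L(z)-\frac MN\ln Z(z)
\]
over admissible functions. Since $L(1)=M$, adding a constant to $z$ does not change $J$. We normalize by $\bar z(t_0)=0$. As $\int|\bar z'|^N\,\d t\le C\int|\nabla z|^N\,\d x$, H\"older's inequality then gives
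\begin{equation}\label{eq:mean-growth}
 |\bar z(t)|\le C\mathcal E(z)^{1/N}(t-t_0)^{1/N'},\qquad t\ge t_0 .
\end{equation}

\textbf{Step 2:} coercivity. Let $\underline z(t)$ be the essential infimum of $z$ on $\pa W_{e^t}$. By \eqref{eq:morrey-int} and \eqref{eq:E},
\begin{equation}\label{eq:gap}
 \|\bar z-\underline z\|_{L^N(t_0,\infty)}\le C\mathcal E(z)^{1/N}.
\end{equation}
By \eqref{eq:m} and admissibility,
\begin{equation}\label{eq:tail}
 \om\int_{t_0}^\infty me^{N\underline z}\,\d t\le Z_-(z)<Z_+(z)=:e^{N\ell}.
\end{equation}
We have $\underline z\le\ell+e^{N(\underline z-\ell)}$ and $m\in L^1\cap L^\infty\subset L^{N'}$. Hence \eqref{eq:gap} and \eqref{eq:tail} yield
\begin{equation}\label{eq:L-lower}
 -L(z)=\om\int_{t_0}^\infty m\bar z\,\d t\le(M_0-M)\ell+1+C\mathcal E(z)^{1/N}.
\end{equation}
Lemma~\ref{lem:MT} and \eqref{eq:E} give $M_*\ell\le(1+\varepsilon)\mathcal E(z)+C$. Choose $\varepsilon$ with $(1+\varepsilon)M_0<M_*$. Since $\ln Z(z)\le N\ell$, we conclude that
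\[
 J(z)\ge\mathcal E(z)-M_0\ell-1-C\mathcal E(z)^{1/N}\ge c\,\mathcal E(z)-C .
\]

\textbf{Step 3:} existence of a minimizer. Let $(z_j)$ be a normalized minimizing sequence. By Step 2, $\mathcal E(z_j)$ and $Z_+(z_j)$ are bounded. By \eqref{eq:L-lower}, each of the three terms of $J(z_j)$ is bounded below, so each is bounded. In particular, $Z(z_j)\ge c>0$.

Along a subsequence, $z_j\to z$ weakly in $W^{1,N}_{loc}$ and almost everywhere, and $\bar z_j\to\bar z$ pointwise. Convexity gives $\mathcal E(z)\le\liminf\mathcal E(z_j)$. By Lemma~\ref{lem:MT} applied to $2z_j$, the functions $e^{Nz_j}$ are bounded in $L^2(\operatorname{supp}V_+)$. Thus $Z_+(z_j)\to Z_+(z)$. Fatou's lemma for $Z_-$ then gives $Z(z)\ge\limsup Z(z_j)>0$.

It remains to treat $L$. Using $s_+^2\le e^{Ns}$ together with \eqref{eq:gap} and \eqref{eq:tail}, we find
\[
 \int_T^\infty m(\bar z_j)_+\,\d t
 \le\int_T^\infty m(\underline z_j)_+\,\d t+\int_T^\infty m(\bar z_j-\underline z_j)\,\d t
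 \le C\|m\|_{L^1(T,\infty)}^{1/2}+C\|m\|_{L^{N'}(T,\infty)} .
\]
This tends to zero as $T\to\infty$, uniformly in $j$. On bounded intervals, \eqref{eq:mean-growth} allows dominated convergence. Hence $\int m(\bar z_j)_+\to\int m\bar z_+<\infty$. Since $L(z_j)$ is bounded, Fatou's lemma for the negative parts gives $m\bar z\in L^1$ and $L(z)\le\liminf L(z_j)$. Thus $z$ is admissible and minimizes $J$.

\textbf{Step 4:} the solution. For $\zeta\in C_c^\infty(\RN)$, the function $z+s\zeta$ is admissible when $|s|$ is small. Differentiating $J$ at $s=0$ and using \eqref{eq:L}, we get
\[
 \int_{\RN}a(\nabla u_0+\nabla z)\cdot\nabla\zeta\,\d x=\frac M{Z(z)}\int_{\RN}Ve^{N(u_0+z)}\zeta\,\d x .
\]
Therefore $u=u_0+z+N^{-1}\ln(M/Z(z))$ is a weak solution of \eqref{maineq}. It has finite absolute mass, and its signed mass is $M$. By \eqref{eq:MT}, $Ve^{Nu}\in L^2_{loc}$. Lemma~\ref{lem:regularity} shows first that $u$ is locally bounded and then that $u\in C^1(\RN)$.

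By \eqref{eq:morrey-int}, there are $t_j\to\infty$ such that the oscillation of $z$ on $\pa W_{e^{t_j}}$ tends to zero. Since $H'\ge\beta>0$, \eqref{eq:mean-growth} shows that the maximum of $u$ on these spheres tends to $-\infty$. Outside $W$ we have $-Q_Nu\le0$. The weak maximum principle on $W_{e^{t_j}}\setminus\overline W$ gives $u\le\max_{\overline W}u$ in $\RN$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:range}}

\begin{proof}
The function $r\mapsto\av{V_-}_r$ is nondecreasing. For large $r$ it is positive and equal to $\av{|V|}_r$. Thus \eqref{eq:regular} holds and $\gamma_V\ge0$. Moreover,
\[
 \fint_{W_R}V_-\,\d x\le\av{V_-}_R\le2\fint_{W_{2R}}V_-\,\d x,
\]
so \eqref{eq:gamma-monotone} follows from \eqref{eq:limsup} and the equivalence of norms. Theorems~\ref{thm:threshold} and~\ref{thm:rigidity} give $1+\gamma_V/N\le\gamma_0<N'$ for every solution in \eqref{eq:class}. Theorem~\ref{thm:existence} shows that every such value occurs.

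Now let $V<0$ outside a compact set, and let $u\in C^1(\RN)$ be any solution. Monotonicity gives $V\le-c_0<0$ outside some $W_{R_0}$. We first bound $u$ above by a Keller--Osserman barrier. For $F^0(x_0)\ge R_0+1$, define on $W_1(x_0)$
\[
 \Psi(x)=C_0-\ln\big(1-F^0(x-x_0)^{N'}\big),\qquad c_0e^{NC_0}=N(N')^{N-1}.
\]
By \eqref{eq:polar}, $a(\nabla\Psi)=(N')^{N-1}(1-F^0(x-x_0)^{N'})^{1-N}(x-x_0)$, and hence $Q_N\Psi=c_0e^{N\Psi}$. The function $(u-\Psi)_+$ has compact support in $W_1(x_0)$. Testing with it gives
\[
 c\int|\nabla(u-\Psi)_+|^N\le-c_0\int(e^{Nu}-e^{N\Psi})(u-\Psi)_+\le0 .
\]
Thus $u(x_0)\le C_0$, and $u$ is bounded above.

Next we show that $f=Ve^{Nu}$ is integrable, using a test function of the type in \cite[Proposition~2.5]{LTW}. For $K>0$, let $\phi_K=(1+(\sup u-u)/K)^{1-N}\in(0,1]$. Then $\nabla\phi_K=\frac{N-1}K\phi_K^{N'}\nabla u$. For a compactly supported Lipschitz cutoff $0\le\eta\le1$, Young's inequality gives
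\[
 \int f\eta^N\phi_K=\frac{N-1}K\int\eta^N\phi_K^{N'}F(\nabla u)^N
 +N\int\eta^{N-1}\phi_K\,a(\nabla u)\cdot\nabla\eta\ \ge-C_K\int|\nabla\eta|^N .
\]
Take $\eta=\min\{1,(2-\ln|x|/\ln R)_+\}$, whose $N$-energy is $C(\ln R)^{1-N}$. Letting $R\to\infty$ and then $K\to\infty$, we obtain $\int f_-\le\int f_+$. The last integral is finite because $f_+$ has compact support. Hence $u$ belongs to \eqref{eq:class}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharpness}

We first show that in Theorem~\ref{thm:boundary} one can take neither $q=N$ nor $E=\varnothing$. In the Euclidean plane this follows from \cite[Remark~5.6]{LTW}, where small spikes are added to a radial solution. We adapt that construction to the nonlinear operator by flattening the solution under each spike.

\begin{prop}\label{prop:annular}
Let $N\ge3$ and $\vartheta>N'$. There are $V\in C(\RN)$, satisfying \eqref{eq:upper} and \eqref{eq:cone} with $\gamma=0$, and a bounded-above solution in \eqref{eq:class} such that
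\[
 \liminf_{R\to\infty}\int_{W_{2R}\setminus W_R}F(\nabla u-\nabla U)^N\,\d x\ge\om .
\]
\end{prop}

\begin{proof}
Let $v$ be a smooth function of $r=F^0(x)$ that is constant near the origin and equals $-\ln r-\frac2N\ln\ln r$ for large $r$, as in \cite[Proposition~5.2]{LTW}. By \eqref{eq:polar}, $Q_Nv$ is comparable to $r^{-N}(\ln r)^{-2}=e^{Nv}$ for large $r$. In particular, it is integrable.

Fix $\theta_0\in\pa W_1$. Choose a smooth $\chi:\RN\to[0,1]$ that vanishes on $W_1$ and equals one outside $W_2$. Choose also a smooth nondecreasing $\lambda$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. For large $j$, put
\[
 x_j=(3/2)^j\theta_0,\qquad L_j=j^\vartheta,\qquad p_j(t)=\int_0^t\lambda(\tau)\lambda(L_j-\tau)\,\d\tau .
\]
On the disjoint balls $W_2(x_j)$, define
\[
 u(x)=v(x_j)+\chi(x-x_j)\big(v(x)-v(x_j)\big)-L_j^{-1/N}p_j\big(-\ln F^0(x-x_j)\big),
\]
and let $u=v$ elsewhere. Then $u\in C^2(\RN)$ is bounded above. Since $a\in C^1(\RN)$ for $N\ge3$, the functions $f=-Q_Nu$ and $V=fe^{-Nu}$ are continuous.

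On $W_2(x_j)\setminus W_1(x_j)$, we have $|\nabla u|+|D^2u|\le C/|x_j|$, so $|f|\le C|x_j|^{1-N}$. On $W_1(x_j)$, with $s=F^0(x-x_j)$,
\[
 |f|=L_j^{-1/N'}s^{-N}\big|((p_j')^{N-1})'(-\ln s)\big|\le Ce^{NL_j}.
\]
Polar integration gives
\[
 \int_{W_1(x_j)}|f|\,\d x=2\om j^{-\vartheta/N'},\qquad
 \int_{W_1(x_j)}F(\nabla u)^N\,\d x=\frac{\om}{L_j}\int_0^{L_j}(p_j')^N\,\d t\to\om .
\]
Thus $f\in L^1(\RN)$, because $\vartheta>N'$. On $W_2(x_j)$ we have $|u|\le CL_j$, so $\ln(e+|V|)\le Cj^\vartheta$ there. Outside these balls, $|V|$ is comparable to one near infinity. This proves \eqref{eq:upper} and \eqref{eq:cone}.

Finally, for large $R$ the annulus $W_{2R}\setminus W_R$ contains a ball $W_1(x_j)$ with $5R/4\le(3/2)^j<15R/8$. On this ball $|\nabla U|\le C/R$, and the assertion follows.
\end{proof}

\begin{rem}\label{rem:linear}
Theorems~\ref{thm:threshold} and~\ref{thm:rigidity} fail for solutions of linear growth. In the Euclidean plane, let $V=-(-x_1-|x|/2)_+^4$. This function is nonincreasing along rays, and $\gamma_V=4$. The function $Ve^{2x_1}$ is nonpositive and decays exponentially. By Ni's theorem~\cite{Ni} for nonpositive curvatures of order $O(|x|^{-l})$ with $l>2$, the equation $-\Delta w=Ve^{2x_1}e^{2w}$ has a solution with $w=O(\ln|x|)$ at infinity. Then $u=x_1+w$ solves \eqref{maineq} with finite absolute mass and $M<0$. For the mass bound alone, see \cite[Example~2.6]{LTW}.
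\end{rem}

\begin{rem}\label{rem:unbounded}
Theorem~\ref{thm:existence} and Corollary~\ref{cor:range} fail if $\{V>0\}$ is allowed to be unbounded. For $1<p<N'$, the function $V=1-(x_1)_+^p$ is of class $C^1$, changes sign, and is nonincreasing along rays. It has regular means, and $\gamma_V=p<N'$. However, $\pa_1V\le0$ and $\pa_1V\not\equiv0$. The second assertion of Proposition~\ref{prop:pohozaev} therefore excludes every solution in \eqref{eq:class}.
\end{rem}

\end{document}
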